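\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newenvironment{prf}[1][Proof]{\begin{trivlist}\item[]\emph{#1.}\ }{\hfill$\Box$\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[]\emph{Remark.}\ }{\hfill$\Diamond$\end{trivlist}}
\newcommand{\DDD}{\hfill$\Diamond$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Sharp blow-up threshold and basin of attraction for the strongly
excitatory noisy integrate-and-fire equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear noisy leaky integrate-and-fire equation when the
connectivity exceeds the distance between the reset and firing voltages.
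We prove the conjecture that all solutions blow up as soon as there is no
equilibrium, and that below this threshold there are exactly two equilibria.
For non-negative reset voltage we also prove that the basin of the lower
equilibrium is the complement of the closure of the set of data which blow up.
The proof represents variations of the flow of characteristics by a point
process whose inter-arrival law depends on the last arrival time.
\end{abstract}

MSC2020-class: Primary 35Q84; Secondary 35B40, 35B44, 60G55, 92B20.

Keywords: integrate-and-fire network, blow-up, non-Markov point process

\section{Introduction.}

Consider a large network of identical noisy neurons. A neuron fires when its
voltage reaches a threshold $F$ and restarts from a reset value $R<F$.
Voltages are measured from the resting potential. Every spike instantly raises
the voltage of the other neurons, with total strength $b$. The density $p_t(v)$
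of the voltages and the firing rate $N(t)$ then obey the nonlinear noisy leaky
integrate-and-fire equation \cite{BH,CCP},
\begin{equation}\label{nnlif}
\begin{gathered}
\partial_tp+\partial_v\bigl((bN(t)-v)p\bigr)-\partial_v^2p=N(t)\,\delta_R,
\qquad v<F,\\
p_t(F)=0,\qquad N(t)=-\partial_vp_t(F).
\end{gathered}
\end{equation}
Any constant diffusion coefficient reduces to $1$ by scaling. We put
$\Delta=F-R$ and treat the strongly excitatory case $b>\Delta$, in which a
spike gives the network more voltage than the reset takes away. Define
\begin{equation}\label{B}
g(k)=e^{-k^2/2}\int_R^Fe^{kv}dv,\qquad
T(u)=\int_0^\infty e^{-ku}g(k)\,dk,\qquad B(u)=u\,T(u).
\end{equation}
By \cite{CCP}, the equilibria of \eqref{nnlif} correspond one to one to the
roots $u_*>0$ of $B(u_*)=b$, through
\begin{equation}\label{equil}
N_*=\frac{u_*}{b},\qquad
p_*(v)=N_*\,e^{-(v-u_*)^2/2}\int_{\max(v,R)}^Fe^{(w-u_*)^2/2}dw .
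\end{equation}
We have $B(0)=0$ and $B(\infty)=\Delta$. There is no equilibrium if $b$ exceeds
\[ b_e=\sup_{u>0}B(u)\in[\Delta,\infty). \]

On the strength of numerical evidence, the following behavior has been
conjectured. It is the undelayed case of items 1 and 2 in the list of
C\'aceres, Ca\~nizo and Ramos-Lora \cite[\S1]{CCR}.
\begin{itemize}
\item[(C1)] If $b>b_e$, every solution blows up.
\item[(C2)] If $\Delta<b<b_e$, there are exactly two equilibria. The lower one
is stable and the higher one is unstable. Solutions either converge to the
lower one or blow up.
\end{itemize}

In earlier work, C\'aceres, Carrillo and Perthame \cite{CCP} proved blow-up for
data concentrated near $F$, and gave a sufficient condition for having at least
two equilibria. Roux and Salort \cite{RS} proved that all solutions blow up
when $F\le0$ and $b\ge\Delta$, or when $F>0$ and $b$ is sufficiently large.
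Entropy methods give convergence for small $|b|$ \cite{CPSS}. In \cite{CCR},
linear stability for general $b$ was reduced to criteria which were then
checked numerically. See \cite{CR} for a survey. In the inhibitory case $b<0$,
global exponential convergence was recently obtained by Bhattacharya \cite{Bh}.

We prove (C1), and the count of equilibria in (C2), for all $R<F$. The
dichotomy in (C2) must allow exceptions, since the higher equilibrium is one.
For $R\ge0$, which includes the values $(R,F)=(1,2)$ simulated in \cite{CCR},
we prove the rest of (C2) in the following form: a solution converges to the
lower equilibrium if and only if its initial datum is not a limit of data which
blow up in finite time.

Our point-process presentation follows Hattori's treatment \cite{Hat} of a fluid whose evaporated
mass is fed back at the boundary. There one freezes the flow of characteristics,
describes the successive returns of a particle by a point process with
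last-arrival-time dependent intensity, and estimates this process without a
uniform bound on the rates. For \eqref{nnlif} the flow is encoded in one
function $u$ with $u'+u=bN$. We show that a first variation $\ell$ of $u$, with
respect to time or to the initial datum, has the expression
\begin{equation}\label{rep}
e^{2t}\ell(t)\,dt=\int W(dx)\;
\mathrm{E}_{0,x}\Bigl[\,\sum_{i\ge1}m^{i-1}\delta_{\tau_i}(dt)\Bigr],
\qquad m=1+\tfrac12(F^2-R^2).
\end{equation}
Here $(\tau_i)$ is a point process of this kind, and the signed measure $W$ is
determined by the initial variation. Our estimates for $(\tau_i)$ use only time
integrals of $N$. This matters because we have no a priori bound on the firing
rate of a global solution.

Several other ideas are borrowed. Time-inhomogeneous renewal equations were
applied to neurons with random firing in \cite{CTV}. Subtracting the density
from an indicator function and integrating twice is a classical device for the
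supercooled Stefan problem \cite{FP}. The work \cite{Bh} also rests on a
comparison principle for a transformed density, and we claim no priority for
the transformation \eqref{q} itself. Proposition~\ref{sep} adapts the
Doeblin--Harris arguments of \cite{HM,BCG}. Its use along an ordered segment of
data follows the theory of generic convergence for monotone semiflows
\cite{Hir,Pol}.

The results are stated in \S\ref{s:main}, and the point process is studied in
\S\ref{s:pp}. In \S\ref{s:flow} we eliminate the firing rate in favor of the
flow and prove (C1). In \S\ref{s:conv} we show that convergence of the flow
implies convergence of the solution. Formula \eqref{rep} and the description of
the basin are proved in \S\ref{s:basin}. Appendix~\ref{s:delay} treats linear
stability in the presence of a synaptic delay.

\section{Main Results.}\label{s:main}

We fix $R<F$ and $b>\Delta$. We write $\ip{\lambda}{\phi}=\int\phi\,d\lambda$
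and $[\phi]=\phi(F)-\phi(R)$, identify a density with its measure, and denote
the total variation norm by $\|\cdot\|$. The positive constants $c$ and $C$ may
change from line to line.

Let $\cD$ be the set of continuous probability densities $p$ on $(-\infty,F]$
which vanish at $F$, are $C^1$ on $(-\infty,R]$ and on $[R,F]$, and satisfy
\[ \sup_v\,(1+|v|)^j\bigl(|p(v)|+|p'(v)|\bigr)<\infty,\qquad j=0,1,2,\ldots. \]
These seminorms make $\cD$ a complete metric space.

We use the existence theorem of \cite{CGGS}, in the form given in
\cite[\S1]{CR}. For $p_0\in\cD$, equation \eqref{nnlif} has a unique maximal
classical solution $p_t\in\cD$, $0\le t<t^*$. Its firing rate is continuous and
non-negative, and is unbounded if $t^*<\infty$. It satisfies
\begin{equation}\label{weak}
\frac{d}{dt}\ip{p_t}{\phi}=\ip{p_t}{(\partial_t+L_t)\phi}-N(t)[\phi],
\qquad L_t=\partial_v^2+(bN(t)-v)\partial_v,
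\end{equation}
for $\phi\in C^{2,1}$ which, with its derivatives, grows at most polynomially
at $-\infty$. We say that the solution \emph{blows up} if $t^*<\infty$, and is
\emph{global} otherwise. It \emph{converges} to an equilibrium $p_*$ if it is
global and $\|p_t-p_*\|+|N(t)-N_*|\to0$.

\begin{thm}\label{main1}
Let $R<F$ be arbitrary and $b>\Delta$.
\begin{enumerate}
\item If $b<b_e$, there are exactly two equilibria $p_-$ and $p_+$. The
corresponding roots $u_-<u_+$ satisfy $B'(u_-)>0>B'(u_+)$.
\item If $b=b_e$, there is exactly one equilibrium, and every global solution
converges to it.
\item If $b>b_e$, every solution blows up.\DDD
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
Let $0\le R<F$ and $\Delta<b<b_e$. Let $\cA\subset\cD$ be the set of data whose
solution converges to $p_-$, and $\cB\subset\cD$ the set of data whose solution
blows up.
\begin{enumerate}
\item $\cA=\cD\setminus\overline{\cB}$.
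\item On $\cA$ the convergence is exponential, with a rate depending only on
$b,R,F$. Also $\sup_t\|p_t-p_-\|\to0$ as $p_0\to p_-$ in $\cD$.
\item $p_+$ belongs to the closures of both $\cA$ and $\cB$.
\item The data outside $\cA$ whose firing rate is bounded form a meagre subset
of $\cD$.\DDD
\end{enumerate}
\end{thm}

\begin{rem}
Since $B(u)=\Delta+\frac12(F^2-R^2)u^{-1}+O(u^{-2})$, the range of $b$ in
Theorem~\ref{main2} is never empty. The theorem excludes stable periodic
solutions, because any open set of data with global solutions lies in $\cA$.
We do not determine the behavior of the exceptional global solutions, those
starting in $\overline{\cB}\setminus\cB$. In particular we do not prove that
they converge to $p_+$.
\end{rem}

We close this section with notation used in all the proofs. For a solution put
\begin{equation}\label{u}
u(t)=\frac{b}{b-\Delta}\int v\,p_t(v)\,dv .
\end{equation}
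Taking $\phi=v$ in \eqref{weak} gives $u'+u=bN$. Hence
$e^{-t}u(0)\le u(t)\le bF/(b-\Delta)$, and there is a constant $U$, depending on
the solution only through $u(0)$, such that
\begin{equation}\label{U}
|u|\le U,\qquad \int_s^tbN(r)\,dr\le4U\quad\mbox{if }\ 0\le t-s\le2 .
\end{equation}
The characteristic curve through $(s,x)$ is $t\mapsto u(t)+e^{-(t-s)}(x-u(s))$,
so we call $u$ the \emph{flow}. The transition kernel $G_{s,t}(x,\cdot)$ of the
diffusion on $\mathbb{R}$ generated by $L_t$ is Gaussian, centered on this
curve, with variance $\sigma^2=1-e^{-2(t-s)}$. Its density at $F$, and the
negative of the slope of the density there, are
\begin{gather*}
\gamma_{s,t}(x)=\frac{e^{-\zeta^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma},\qquad
\kappa_{s,t}(x)=\frac{\zeta}{\sigma^2}\,\gamma_{s,t}(x),\\
\mbox{where }\ \zeta=F-u(t)-e^{-(t-s)}(x-u(s))
=F-e^{-(t-s)}x-\int_s^te^{-(t-r)}bN(r)\,dr.
\end{gather*}
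The value and the left derivative at $F$ of Duhamel's formula
$p_t=p_rG_{r,t}+\int_r^tN(s)(\delta_R-\delta_F)G_{s,t}\,ds$ give, for $r<t$,
\begin{align}
0&=\ip{p_r}{\gamma_{r,t}}
+\int_r^tN(s)\bigl(\gamma_{s,t}(R)-\gamma_{s,t}(F)\bigr)ds,\label{V0}\\
N(t)&=2\ip{p_r}{\kappa_{r,t}}
+2\int_r^tN(s)\bigl(\kappa_{s,t}(R)-\kappa_{s,t}(F)\bigr)ds.\label{V1}
\end{align}
See \cite[\S3.1]{CGGS}, where the variables are those of the heat equation.
We always have $|\kappa|\le C\sigma^{-2}$ and
$|\partial_\zeta\kappa|\le C\sigma^{-3}$. When $N$ and $t-s$ are bounded,
$\zeta=O(t-s)$ at $x=F$ and $\zeta=\Delta+O(t-s)$ at $x=R$. In that case
$f=\gamma_{s,t}+|\kappa_{s,t}|$ satisfies
\begin{equation}\label{ker}
f(R)+f(F)+\int f(x)\,dx\le C(t-s)^{-1/2}.
\end{equation}
Finally we put
\begin{equation}\label{S}
S=\delta_R+v\one_{[R,F]}(v)\,dv .
\end{equation}

\section{Point process attached to a flow.}\label{s:pp}

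In this section $R\ge0$ and a solution is fixed. Then $S$ is a positive measure
of mass $m=1+\frac12(F^2-R^2)>1$.

Start a particle $X$ at $x<F$ at time $s$, and let it move with generator
$L_t$. Each time it reaches $F$, restart it from an independent point with law
$S/m$. Denote the arrival times at $F$ by $\tau_1<\tau_2<\cdots$, and their
number up to time $t$ by $n(t)$. Given $\tau_1,\dots,\tau_i$, the law of
$\tau_{i+1}$ depends only on $\tau_i$, as in \cite[\S3]{Hat}. Define
\[
M_{s,t}\phi(x)=\mathrm{E}_{s,x}\bigl[m^{n(t)}\phi(X_t)\bigr],\qquad
\beta_{s,x}=\mathrm{E}_{s,x}\Bigl[\,\sum_{i\ge1}m^{i-1}\delta_{\tau_i}\Bigr].
\]
For a finite signed measure $\lambda$ on $(-\infty,F)$ put
$\beta_\lambda=\int\beta_{0,x}\,\lambda(dx)$. The Markov property gives
$M_{s,r}M_{r,t}=M_{s,t}$. Let $V(x)=1+|x|$.

\begin{lem}\label{basic}
The following hold, with constants depending on the solution only through $U$.
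\begin{enumerate}
\item For $t-s\le2$ we have $1\le M_{s,t}1\le C$ and $\beta_{s,x}((s,t])\le C$.
For all $s<t$,
\begin{equation}\label{duh}
\delta_xM_{s,t}=\delta_xG_{s,t}+\int_{(s,t]}(S-\delta_F)G_{r,t}\,\beta_{s,x}(dr).
\end{equation}
\item For $t-s\le1$ we have $M_{s,t}V\le e^{-(t-s)}V+C$.
\item For $L>0$ and a compact interval $J\subset(-\infty,F)$ there is $c>0$
such that $M_{s,t}(x,dv)\ge c\one_J(v)\,dv$ whenever $x\ge-L$ and $t-s\ge1$.\DDD
\end{enumerate}
\end{lem}
\begin{prf}
By \eqref{U}, an interval of length at most $2$ splits into at most $C/\delta$
pieces on each of which $\int(1+bN)\,dt\le\delta$. Suppose that the particle
restarts from $\xi\in[0,F)$ within a piece. It can arrive again in the same
piece only if $\xi+\delta+\sup_{[0,\delta]}|Z|\ge F$, where $Z$ is an
Ornstein--Uhlenbeck process started at $0$ and independent of $\xi$. Choose
$\delta$ so that this event has probability at most $1/(2m)$. Each piece then
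contributes a factor at most $1+\sum_{i\ge1}m^i(2m)^{1-i}=1+2m$ to $M_{s,t}1$.
The bound on $\beta$ follows from $(m-1)\sum_{i\le n}m^{i-1}=m^n-1$.

For bounded smooth $\phi$, the process $m^{n(r)}G_{r,t}\phi(X_r)$ has no drift
between arrivals. Its jump at $\tau_i$ has conditional mean
$m^{i-1}\ip{S-\delta_F}{G_{\tau_i,t}\phi}$. This proves \eqref{duh}. Dropping
the negative term in \eqref{duh} and using $G_{s,t}V\le e^{-(t-s)}V+C$, we get
the second claim.

For the third claim it suffices to bound from below the law of $X_t$, which
$M_{s,t}$ dominates. Iterating the second claim gives
$\mathrm{E}_{s,x}V(X_{t-1})\le V(x)+C$. So $X_{t-1}\ge-L_1$ with probability at
least $1/2$, for some $L_1>0$ depending on $L$. We may therefore assume $t=s+1$
and $x\ge-L_1$.

Put $r=s+\frac12$, and let $Z$ be the Ornstein--Uhlenbeck process with $Z_s=0$
driven by the noise of $X$. Restarts move the particle downward, to a
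non-negative point. Hence
\[ -L_1-2\sup_{[s,r]}|Z|\le X_r\le F+4U+Z_r . \]
With probability bounded below, $X_r$ thus lies in a fixed compact subset of
$(-\infty,-8U]$. Start the free diffusion at time $r$ from a point $y$ of this
set. Its density at $v\in J$ at time $t$ is bounded below. Conditioned to end at
$v$, it is the sum of a centered bridge, whose law is independent of $u,y,v$,
and of the function $d+a_0y+a_1(v-d(t))$. Here
\[
d(t')=\int_r^{t'}e^{-(t'-t'')}bN(t'')\,dt'',\quad
a_0(t')=\frac{\sinh(t-t')}{\sinh\frac12},\quad
a_1(t')=\frac{\sinh(t'-r)}{\sinh\frac12}.
\]
Since $N\ge0$, we have $d(t')\le e^{t-t'}d(t)=(e^{1/2}a_0(t')+a_1(t'))\,d(t)$.
The function is therefore at most $a_0(y+8U)+a_1v\le\max(0,\max J)<F$. So the
conditioned path avoids $F$ with probability bounded below.
\end{prf}

The measure $\delta_xM_{s,t}$ has no mass above $F$. This property characterizes
$\beta$, by an argument of Fortet type.

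\begin{prp}\label{char}
Let $\lambda$ be a finite signed measure on $(-\infty,F)$ and $f$ a continuous
function on $[0,t_1]$, where $t_1<t^*$. Suppose that
\[ \lambda G_{0,t}+\int_0^tf(s)\,(S-\delta_F)G_{s,t}\,ds \]
vanishes on $(F,\infty)$ for every $t\le t_1$. Then $\beta_\lambda(ds)=f(s)\,ds$
on $[0,t_1)$.\DDD
\end{prp}
\begin{prf}
Put $\nu=\beta_\lambda-f\,ds$ and $K(s,t)=(\delta_F-S)G_{s,t}((F,\infty))$.
By \eqref{duh}, $\int_{[0,t)}K(s,t)\,\nu(ds)=0$. We have $K(s,s+)=\frac12$ and
\[ \partial_tG_{s,t}(x,(F,\infty))=(bN(t)-F)\gamma_{s,t}(x)+\kappa_{s,t}(x), \]
so $|\partial_tK|\le C(t-s)^{-1/2}$ by \eqref{ker}. Fubini's theorem gives
\[ \tfrac12\nu([0,t))=-\int_0^t\int_{[0,r)}\partial_rK(s,r)\,\nu(ds)\,dr. \]
Thus $\nu$ has an integrable density $f_1$, with
$|f_1(r)|\le C\int_0^r(r-s)^{-1/2}|f_1(s)|\,ds$. Multiplying by $e^{-ar}$ with
$a$ large and integrating, we find $f_1=0$.
\end{prf}

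In the rest of this section the solution is global. For an integer $t_1\ge1$ and
$s\le t_1$ put
\[ h_s=M_{s,t_1}1,\qquad \rho_s=\sup_{s\le r\le t_1}\ \sup_{x<F}h_r(x). \]

\begin{lem}\label{harnack}
For $L>0$ there is $c>0$, independent of $s$ and $t_1$, such that
$h_s\ge c\rho_s$ on $[-L,F)$.\DDD
\end{lem}
\begin{prf}
Given $\delta\in(0,1)$, choose a compact interval $J\subset(-\infty,F)$ such
that $G_{r,t}(x,(-\infty,F)\setminus J)\le\delta$ for $x\in[0,F]$ and
$\delta\le t-r\le2$. These kernels have densities at most $C\delta^{-1/2}$. Put
$a=\sup_{s+1\le t\le t_1}\int_Jh_t$, with $a=0$ if $s+1>t_1$.

For $s\le r\le t_1-2$ and $x\in[0,F)$ write
\[ h_r(x)=\int_{r+1}^{r+2}M_{r,t}h_t(x)\,dt . \]
Insert \eqref{duh}, with $h_t=0$ on $[F,\infty)$, and drop the negative term.
After the integration in $t$, the arrivals in $(t-\delta,t]$ contribute at most
$C\delta\rho_s$. The other terms contribute at most
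$C\delta^{-1/2}a+C\delta\rho_s$. Here $C$ is independent of $\delta$.

For $r>t_1-2$ we have $h_r\le C$. For $x<0$, stopping the particle at $0$ shows
that $h_r(x)\le\sup_{r\le r'\le t_1}h_{r'}(0)$. Altogether
\[ \rho_s\le C+C\delta^{-1/2}a+C\delta\rho_s . \]
Fixing $\delta$ small gives $\rho_s\le C(1+a)$. Finally $h_s\ge1$, and
$h_s\ge ca$ on $[-L,F)$ by Lemma~\ref{basic}.
\end{prf}

\begin{prp}\label{sep}
Let $\mu$ be a signed measure on $(-\infty,F)$ with $\ip{|\mu|}{V}<\infty$, and
let $\nu\ne0$ be a finite positive measure with compact support in
$(-\infty,F)$. There are $a\in\mathbb{R}$, $\theta<1$ and $C$ such that
\begin{equation}\label{sepeq}
|\beta_\mu-a\beta_\nu|((n,n+1])\le C\theta^n\|\nu M_{0,n}\|,\qquad n=0,1,\ldots.
\end{equation}
\DDD
\end{prp}
\begin{prf}
Fix $t_1$; no constant below depends on it. By Lemma~\ref{harnack},
$a_{t_1}=\ip{\mu}{h_0}/\ip{\nu}{h_0}$ is bounded. For $n\le t_1$ put
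\[
\lambda_n=(\mu-a_{t_1}\nu)M_{0,n},\qquad
x_n=\ip{|\lambda_n|}{h_n},\qquad y_n=\rho_n\ip{|\lambda_n|}{V}.
\]
Then $\ip{\lambda_n}{h_n}=0$. By Lemma~\ref{basic},
$M_{n,n+1}V\le\frac12V+C\one_{[-L,F)}$ for some $L$. Since
$\rho_{n+1}\le\rho_n$, Lemma~\ref{harnack} gives a constant $C_1$ with
\begin{equation}\label{yn}
y_{n+1}\le\tfrac12y_n+C_1x_n .
\end{equation}

Put $L'=16C_1$, and let $z_n$ be the smaller of the two masses
$\lambda_n^\pm([-L',F))$. From $\ip{\lambda_n^\pm}{h_n}=x_n/2$ we get
$\rho_nz_n\ge x_n/2-y_n/L'$. Both measures $\lambda_n^\pm M_{n,n+1}$ dominate
$cz_n\one_{[-1,0]}\,dv$, and this common part cancels in $\lambda_{n+1}$. On
$[-1,0]$ we have $h_{n+1}\ge c\rho_{n+1}$, and $\rho_n\le C\rho_{n+1}$ by
Lemma~\ref{basic}. So for some $c_1\in(0,1)$,
\begin{equation}\label{xn}
x_{n+1}\le x_n-c_1\rho_nz_n\le\Bigl(1-\frac{c_1}2\Bigr)x_n+\frac{c_1}{16C_1}y_n .
\end{equation}

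By \eqref{yn} and \eqref{xn}, the quantity $x_n+c_1y_n/(4C_1)$ contracts at each
step by the factor $\theta=1-c_1/4$. As $x_0\le y_0\le C\rho_0$, we obtain
$\|\lambda_n\|\le C\theta^n\rho_0/\rho_n$. Moreover
\[ c\rho_0\le\ip{\nu}{h_0}=\ip{\nu M_{0,n}}{h_n}\le\rho_n\|\nu M_{0,n}\|. \]
Letting $t_1\to\infty$ along a sequence with $a_{t_1}\to a$, we find
$\|(\mu-a\nu)M_{0,n}\|\le C\theta^n\|\nu M_{0,n}\|$ for all $n$. The Markov
property at time $n$ and the bound $\beta_{n,x}((n,n+1])\le C$ give
\eqref{sepeq}.
\end{prf}

\section{Flows and the blow-up threshold.}\label{s:flow}

In this section and the next, $R$ may have either sign. Put
\begin{equation}\label{q}
q_t=\one_{[R,F]}-b\,p_t .
\end{equation}

\begin{prp}\label{ident}
For $\phi$ as in \eqref{weak},
\begin{equation}\label{qweak}
\frac{d}{dt}\ip{q_t}{\phi}=\ip{q_t}{(\partial_t+L_t)\phi}
+\ip{S-\delta_F}{\partial_v\phi}.
\end{equation}
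Consequently, for $\phi\in C_c^\infty(\mathbb{R})$,
\begin{equation}\label{qduh}
\ip{q_t}{\phi}=\ip{q_0}{G_{0,t}\phi}
+\int_0^t\ip{S-\delta_F}{(G_{s,t}\phi)'}\,ds .
\end{equation}
\DDD
\end{prp}
\begin{rem}
The source in \eqref{qweak} is the same for all solutions. The firing rate
enters \eqref{qduh} only through the flow $u$, which translates the Gaussian
kernels.
\end{rem}
\begin{prf}[Proof of Proposition~\ref{ident}]
We have
\[ \int_R^FL_t\phi\,dv=bN[\phi]-\ip{S-\delta_F}{\partial_v\phi}. \]
Combining this with \eqref{weak}, the terms $bN[\phi]$ cancel and \eqref{qweak}
follows. The test function $(s,x)\mapsto G_{s,t}\phi(x)$ gives \eqref{qduh}.
\end{prf}

We shall use the classical eigenfunctions of the Ornstein--Uhlenbeck operator,
\[
\psi_z(x)=\int_0^\infty k^{z-1}e^{kx-k^2/2}dk\quad(\mathrm{Re}\,z>0),\qquad
\psi_0(x)=\int_0^x\psi_1(y)\,dy .
\]
They satisfy $\psi_z'=\psi_{z+1}$. Also $\psi_z''-x\psi_z'=z\psi_z$ for
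$\mathrm{Re}\,z>0$, and $\psi_0''-x\psi_0'=1$. Note that
$T(u)=\int_R^F\psi_1(v-u)\,dv$. Since
\[ \ip{S-\delta_F}{e^{kv}}=\int_R^F(v-k)e^{kv}dv=e^{k^2/2}g'(k), \]
we have, for $z>0$,
\begin{equation}\label{A}
A_z(u):=\ip{S-\delta_F}{\psi_z(\cdot-u)}
=\int_0^\infty k^{z-1}e^{-ku}g'(k)\,dk .
\end{equation}
In particular $A_1=B-\Delta$ and $A_2=-B'$.

\begin{prp}\label{avg}
For every solution, $\int_0^t\bigl(B(u(s))-b\bigr)ds$ is bounded on
$[0,t^*)$.\DDD
\end{prp}
\begin{prf}
Take $\phi=\psi_0(v-u(t))$. Since $u'+u=bN$, we have $(\partial_t+L_t)\phi=1$.
The total mass of $q_t$ is $\Delta-b$, so \eqref{qweak} reads
\[ \frac{d}{dt}\ip{q_t}{\phi}=\Delta-b+A_1(u)=B(u)-b . \]
The function $\psi_0$ is increasing and convex, and vanishes at $0$. Hence
\[ \psi_1(0)\int(v-u)\,p_t(v)\,dv\le\ip{p_t}{\phi}\le\psi_0(F-u). \]
By \eqref{u} and \eqref{U}, $\ip{q_t}{\phi}$ is bounded.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{main1}, except the convergence in 2]
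Since $B\le0$ on $(-\infty,0]$, we have $B-b\le b_e-b$ on $\mathbb{R}$. For
$b>b_e$, Proposition~\ref{avg} therefore forces $t^*<\infty$.

Now let $b\le b_e$. With $y=k\Delta/2$,
\[
(\log g)''(k)=-1+\frac{\Delta^2}4\Bigl(\frac1{y^2}-\frac1{\sinh^2y}\Bigr).
\]
This is decreasing in $k>0$, by Lazarevi\'c's inequality
$(\sinh y/y)^3>\cosh y$. So $\log g$ is convex on some $[0,k_1]$ and concave on
$[k_1,\infty)$. As $g(0)=\Delta<b$ and $g(\infty)=0$, the set $\{k>0:g(k)>b\}$ is
a bounded interval $(k_-,k_+)$. It is not empty, because $B$ takes the value
$b$. For
\[ f(u)=\frac{B(u)-b}{u}=\int_0^\infty e^{-ku}(g(k)-b)\,dk,\qquad u>0, \]
we find
\[
(\partial_u+k_-)(\partial_u+k_+)f
=\int_0^\infty(k-k_-)(k-k_+)\,e^{-ku}(g(k)-b)\,dk<0 .
\]
By Rolle's theorem, $f$ has at most two zeros counted with multiplicity. It is
negative near $0$ and near $\infty$. If $b<b_e$ it is positive somewhere, so it
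has two simple zeros, with the stated signs of $B'$. If $b=b_e$ every zero is
multiple, so there is exactly one.
\end{prf}

\section{Convergence of flows and of solutions.}\label{s:conv}

We first compare two solutions $(p,N,u)$ and $(\tilde p,\tilde N,\tilde u)$.

\begin{lem}\label{lip}
Let $t_1<t^*(p_0)$. If $\tilde p_0\in\cD$ is close enough to $p_0$, then
$t^*(\tilde p_0)>t_1$ and
$\sup_{[0,t_1]}|\tilde N-N|\le C\sup_v|\tilde p_0'-p_0'|$.\DDD
\end{lem}
\begin{prf}
Put $f=|\tilde N-N|$, and work on an initial subinterval of $[0,t_1]$ on which
$f\le1$. Subtract the two equations \eqref{V1} with $r=0$, writing
$\ip{p_0}{\kappa_{0,t}}=-e^t\ip{p_0'}{\gamma_{0,t}}$. The two values of $\zeta$
differ by at most $b\int_s^tf$. Hence
\[
\int|\tilde\gamma_{0,t}-\gamma_{0,t}|\,dx\le Ct^{-1/2}\int_0^tf,\qquad
|\tilde\kappa_{s,t}-\kappa_{s,t}|\le C(t-s)^{-3/2}\int_s^tf .
\]
With \eqref{ker} and Fubini's theorem, this gives
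\[ f(t)\le C\sup_v|\tilde p_0'-p_0'|+C\int_0^t(t-s)^{-1/2}f(s)\,ds . \]
The singular Gronwall inequality yields the stated bound. For $\tilde p_0$ close
to $p_0$ the bound is less than $1/2$. By continuity and the blow-up criterion,
the subinterval is then all of $[0,t_1]$.
\end{prf}

\begin{lem}\label{L1}
Put $w=|u-\tilde u|$. With $C$ depending only on $\tilde p_0$ and the
parameters,
\begin{equation}\label{L1eq}
\begin{split}
\|p_t-\tilde p_t\|\le{}&\|(p_0-\tilde p_0)G_{0,t}\|+C\bigl(w(t)+e^{-t}w(0)\bigr)\\
&+C\int_0^te^{-(t-s)}\sigma^{-3/2}\bigl(w(t)+w(s)\bigr)^{1/2}ds .
\end{split}
\end{equation}
The first term on the right is at most $\|p_0-\tilde p_0\|$, and is $O(e^{-t})$
as $t\to\infty$.\DDD
\end{lem}
\begin{prf}
Subtract the two formulas \eqref{qduh}. The kernel $\tilde G_{s,t}$ is a
translate of $G_{s,t}$ by an amount $a$, independent of the starting point, with
$|a|\le w(t)+e^{-(t-s)}w(s)$. The density $\tilde q_0G_{0,t}$ is a function of
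bounded variation, uniformly in $t$. This gives the second term.

The translation changes $\partial_xG_{s,t}(x,\cdot)$, in norm, by at most
\[
Ce^{-(t-s)}\sigma^{-1}\min(1,|a|/\sigma)\le Ce^{-(t-s)}\sigma^{-3/2}|a|^{1/2}.
\]
This gives the third term, whose kernel is integrable. The last assertion holds
because $p_0-\tilde p_0$ has mass zero and a finite first moment, and
$\|\partial_xG_{0,t}(x,\cdot)\|\le e^{-t}/\sigma$.
\end{prf}

The next lemma excludes blow-up near an equilibrium.

\begin{lem}\label{reg}
For each equilibrium $p_*$ there are $\delta>0$ and $C$ with the following
property. If $\|p_{t-\delta}-p_*\|\le\delta$, and $|u-u_*|\le\delta$ on
$[t-\delta,t]$, then
\[ N(t)\le C+\tfrac12\sup_{[t-\delta,t]}N . \]
\DDD
\end{lem}
\begin{prf}
Put $r=t-\delta$ and $\bar N=\sup_{[r,t]}N$. Until the last line, constants do
not depend on the small number $\delta$. For $s\in[r,t]$ we have
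$\zeta=e^{-(t-s)}(F-x)+O(\delta)$. So $\gamma_{s,t}(R)$ and $\kappa_{s,t}(R)$ are
bounded. Also $\int_r^tN\le C\delta$, since $bN=u'+u$. Using
$p_*(x)\le C(F-x)$, we find
\[
\ip{p_r}{\gamma_{r,t}}\le C\delta^{-1/2}\|p_r-p_*\|+\ip{p_*}{\gamma_{r,t}}
\le C\sqrt\delta .
\]
Now \eqref{V0} gives $\int_r^tN(s)\gamma_{s,t}(F)\,ds\le C\sqrt\delta$.

At $x=F$ we have $-\zeta\le(|F|+b\bar N)\sigma^2$, and hence
$-\kappa_{s,t}(F)\le(|F|+b\bar N)\gamma_{s,t}(F)$. Inserting these bounds in
\eqref{V1},
\[ N(t)\le C/\delta+C\sqrt\delta\,(|F|+b\bar N). \]
It remains to fix $\delta$ small.
\end{prf}

\begin{prp}\label{conv}
If a solution is global and $u(t)\to u_*$, then $B(u_*)=b$ and the solution
converges to the corresponding equilibrium. If $u$ converges at an exponential
rate, so does the solution, at a rate depending only on that of $u$.\DDD
\end{prp}
\begin{prf}
Proposition~\ref{avg} gives $B(u_*)=b$. Lemma~\ref{L1} with $\tilde p=p_*$ gives
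the claims for $\|p_t-p_*\|$. Lemma~\ref{reg} then applies for all large $t$, so
$N$ is bounded.

Write \eqref{V1} with $r=t-\delta$, $\delta\le1$, for the solution and for the
equilibrium. By \eqref{ker} the time integrals are $O(\sqrt\delta)$. Therefore
\[
|N(t)-N_*|\le C\sqrt\delta
+C\delta^{-3/2}\bigl(\|p_r-p_*\|+|u(r)-u_*|+|u(t)-u_*|\bigr).
\]
Let $t\to\infty$ and then $\delta\to0$. In the exponential case, take
$\delta=e^{-ct}$ with $c$ small.
\end{prf}

\begin{prf}[End of the proof of Theorem~\ref{main1}]
Let $b=b_e$, and let $u_*$ be the unique point where $B=b$. For a global
solution, Proposition~\ref{avg} shows that $b-B(u(t))\ge0$ is integrable. Since
$u$ is bounded, the set $\{t:|u(t)-u_*|\ge\epsilon\}$ has finite measure for each
$\epsilon>0$.

Moreover $u'\ge-U$. So $u(t)\ge u_*+2\epsilon$ implies $u\ge u_*+\epsilon$ on
$[t,t+\epsilon/U]$, and $u(t)\le u_*-2\epsilon$ implies $u\le u_*-\epsilon$ on
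$[t-\epsilon/U,t]$. Neither can occur for arbitrarily large $t$. Thus
$u\to u_*$, and Proposition~\ref{conv} applies.
\end{prf}

\section{Variation of flows and the basin of attraction.}\label{s:basin}

In this section $R\ge0$ and $\Delta<b<b_e$. For $p\in\cD$, with $u$ given by
\eqref{u}, define
\begin{equation}\label{W}
j_p(v)=b(u-v)p(v)-u\one_{[R,F]}(v),\qquad W_p(v)=b\,p(v)+\int_v^Fj_p(w)\,dw .
\end{equation}
By \eqref{u}, $j_p$ has integral zero, so $W_p$ decays rapidly at $-\infty$.
At an equilibrium \eqref{equil} we have $W_p=0$. We can now prove \eqref{rep}.

\begin{prp}\label{var}
The following hold on $[0,t^*)$.
\begin{enumerate}
\item $e^{2t}u'(t)\,dt=\beta_{W}(dt)$ with $W=W_{p_0}$.
\item Let $\eta$ be smooth, with compact support in $\{p_0>0\}$, and let
$u^\alpha$ be the flow for the datum $p_0+\alpha\eta''$. Then
$\ell(t)=\partial_\alpha u^\alpha(t)|_{\alpha=0}$ exists and is continuous, and
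$e^{2t}\ell(t)\,dt=\beta_{W}(dt)$ with $W=b\eta$.\DDD
\end{enumerate}
\end{prp}
\begin{rem}
For $\eta\ge0$ and $\alpha>0$ the perturbation spreads the voltages and keeps
their mean. By the second claim, to first order it can only raise the mean
voltage at later times.
\end{rem}
\begin{prf}[Proof of Proposition~\ref{var}]
Fix $t_1<t^*$. Consider solutions indexed by a sequence $\alpha\to0$, and put
$w^\alpha=u^\alpha-u$. Suppose that $w^\alpha/\alpha\to\ell$ uniformly on
$[0,t_1]$, and that
\begin{equation}\label{init}
\frac1\alpha\Bigl(\ip{q_0^\alpha}{\chi(\cdot-w^\alpha(0))}-\ip{q_0}{\chi}\Bigr)
\to-\ip{W}{\chi''}
\end{equation}
for every Schwartz function $\chi$. We show that $e^{2t}\ell\,dt=\beta_W$.

Fix $t\le t_1$ and $\phi\in C_c^\infty((F,\infty))$, and put
$\phi_s=G_{s,t}\phi$. For small $\alpha$ the function $\phi(\cdot-w^\alpha(t))$
still vanishes on $(-\infty,F]$, and $G^\alpha_{s,t}$ maps it to
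$\phi_s(\cdot-w^\alpha(s))$. So \eqref{qduh} for the perturbed solution reads
\[
0=\ip{q_0^\alpha}{\phi_0(\cdot-w^\alpha(0))}
+\int_0^t\ip{S-\delta_F}{\phi_s'(\cdot-w^\alpha(s))}\,ds .
\]
Subtract the same identity for $\alpha=0$, divide by $\alpha$, and pass to the
limit. Since $\phi_s''=e^{-2(t-s)}G_{s,t}(\phi'')$, the finite measure
\[ WG_{0,t}+\int_0^te^{2s}\ell(s)\,(S-\delta_F)G_{s,t}\,ds \]
annihilates $\phi''$. On $(F,\infty)$ it thus has an affine density, which must
vanish. Proposition~\ref{char} gives $e^{2t}\ell\,dt=\beta_W$.

For the first claim take the shifted solutions $p_{t+\alpha}$, with
$\alpha\downarrow0$. Then $\ell=u'$. By \eqref{qweak}, the limit in \eqref{init}
equals
\[
u(0)[\chi]-b\ip{p_0}{\chi''+(u(0)-v)\chi'}
=-b\ip{p_0}{\chi''}-\ip{j_{p_0}}{\chi'}=-\ip{W_{p_0}}{\chi''}.
\]
For the second claim, $w^\alpha(0)=0$ and \eqref{init} holds with $W=b\eta$. By
Lemma~\ref{lip} the quotients $w^\alpha/\alpha$ are bounded in $C^1[0,t_1]$, and
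hence relatively compact in $C[0,t_1]$. We have just identified all their limit
points, so they converge.
\end{prf}

A Gaussian integration shows that $G_{s,t}$ maps $\psi_z(\cdot-u(t))$ to
$e^{z(t-s)}\psi_z(\cdot-u(s))$. So for $z>0$ and a finite positive measure
$\lambda$, \eqref{duh} and \eqref{A} give
\begin{equation}\label{lyap}
e^{-zt}\ip{\lambda M_{0,t}}{\psi_z(\cdot-u(t))}
=\ip{\lambda}{\psi_z(\cdot-u(0))}
+\int_{(0,t]}e^{-zs}A_z(u(s))\,\beta_\lambda(ds).
\end{equation}

\begin{prp}\label{stab}
The set $\cA$ is open, and claim 2 of Theorem~\ref{main2} holds.\DDD
\end{prp}
\begin{prf}
Since $A_2(u_-)=-B'(u_-)<0$, there are $z\in(1,2)$ and a neighborhood of $u_-$
on which $A_z\le-c$. Take $\lambda=|W_{p_0}|$ in \eqref{lyap}. By
Proposition~\ref{var}, $e^{2s}|u'(s)|\,ds\le\beta_\lambda(ds)$. Hence, as long
as $u$ stays in the neighborhood,
\begin{equation}\label{tv}
c\int_0^te^{(2-z)s}|u'(s)|\,ds\le\ip{|W_{p_0}|}{\psi_z(\cdot-u(0))}.
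\end{equation}
For a solution starting in $\cA$ we apply \eqref{tv} from a late time on. Then
$u$ converges at the rate $2-z$, and Proposition~\ref{conv} gives exponential
convergence of the solution.

Put $D(t)=\|p_t-p_-\|+|u(t)-u_-|$. The function $\psi_z(\cdot-u(0))$ is bounded
and integrable on $(-\infty,F]$, because $z>1$. Since $W_{p_-}=0$, the right side
of \eqref{tv} is at most $C(\|p_0-p_-\|+\|j_{p_0}-j_{p_-}\|)$. This tends to $0$
with $D(0)$. Indeed,
\[
\int(F-v)|p_0-p_-|=2\int(F-v)(p_--p_0)^++\int(F-v)(p_0-p_-),
\]
where the first term tends to $0$ by dominated convergence and the second by
\eqref{u}.

Let $\delta$ be as in Lemma~\ref{reg} for $p_-$, and let
$0<\epsilon\le\delta$ be small. By \eqref{tv}, a continuity argument and
Lemma~\ref{L1}, there is $\epsilon'>0$ such that
\begin{equation}\label{trap}
D(r)<\epsilon'\quad\Longrightarrow\quad D\le\epsilon\ \mbox{ on }[r,t^*).
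\end{equation}
If moreover $t^*>r+\delta$, then Lemma~\ref{reg} bounds $N$, and the solution is
global. By \eqref{tv} and Proposition~\ref{conv} it converges to $p_-$.

Thus $p_0\in\cA$ if and only if $t^*>r+\delta$ and $D(r)<\epsilon'$ for some
$r$. By Lemmas~\ref{lip} and~\ref{L1}, this is an open condition. The stability
of $p_-$ follows from \eqref{trap} with $r=0$.
\end{prf}

The next proposition is the converse, and is the main step toward
Theorem~\ref{main2}.

\begin{prp}\label{segment}
Let $\eta\ge0$ be smooth and nonzero, with compact support in $\{p_0>0\}$.
Suppose that the solutions with data $p_0+\alpha\eta''$ are global for all small
$|\alpha|$. Then $p_0\in\cA$.\DDD
\end{prp}
\begin{prf}
Let $\alpha$ range over a small interval around $0$. All the data have the same
mean, so \eqref{U} holds with a single $U$. Put $\nu=b\eta$ and
$\ell^\alpha=\partial_\alpha u^\alpha$. By Proposition~\ref{var}, applied at each
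$\alpha$, we have $e^{2t}\ell^\alpha dt=\beta^\alpha_\nu\ge0$. So $u^\alpha(t)$ is
non-decreasing in $\alpha$, and $\int\ell^\alpha(t)\,d\alpha\le2U$ for every $t$.

Taking total masses in \eqref{duh},
\[
Z_n(\alpha):=e^{-2n}\|\nu M^\alpha_{0,n}\|
=e^{-2n}\|\nu\|+(m-1)\int_0^ne^{-2(n-s)}\ell^\alpha(s)\,ds .
\]
Thus $\int Z_n\,d\alpha\le C$, and $\sum_{n\ge1}n^{-2}Z_n$ is integrable in
$\alpha$. Therefore
\begin{equation}\label{slow}
Z_n(\alpha)=O(n^2)\qquad\mbox{for almost every }\alpha .
\end{equation}

Fix such an $\alpha$ and drop it from the notation. Apply Proposition~\ref{sep}
with $\mu$ equal to the function \eqref{W} of the initial datum. By
Proposition~\ref{var},
\[ \int_n^{n+1}|u'(t)-a\ell(t)|\,dt\le C\theta^nZ_n , \]
which is summable. Hence $u(t)$ is the sum of the monotone function
$a\int_0^t\ell$ and a convergent function. Being bounded, $u$ converges. By
Proposition~\ref{conv} its limit is $u_-$ or $u_+$.

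Suppose that the limit is $u_+$. Since $A_2(u_+)=-B'(u_+)>0$, there is $z>2$
such that $A_z(u(t))>0$ for large $t$. The left side of \eqref{lyap} with
$\lambda=\nu$ is then positive and eventually non-decreasing. As
$\psi_z(v-u(t))\le\psi_z(F+U)$ for $v\le F$, we get $Z_n\ge ce^{(z-2)n}$. This
contradicts \eqref{slow}.

So $u^\alpha\to u_-$ for almost every $\alpha$. Choose such values
$\alpha_1<0<\alpha_2$. From $u^{\alpha_1}\le u^0\le u^{\alpha_2}$ we obtain
$u^0\to u_-$, and Proposition~\ref{conv} gives $p_0\in\cA$.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{main2}]
The set $\cA$ is open and disjoint from $\cB$, so
$\cA\subset\cD\setminus\overline{\cB}$. Proposition~\ref{segment} gives the
reverse inclusion. This proves claim 1. Claim 2 is in Proposition~\ref{stab}.

For claim 3, fix a nonzero $\eta\ge0$ in $C_c^\infty((R,F))$. For $(a,\epsilon)$
near $(u_+,0)$ put
\[
p_0(v)=\frac1b\,e^{-(v-a)^2/2}\int_v^Fe^{(w-a)^2/2}
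\bigl(a\one_{[R,F]}(w)-\epsilon\eta'(w)\bigr)dw\ \ge0 .
\]
Since $\psi_1(x)=e^{x^2/2}\int_{-\infty}^xe^{-y^2/2}dy$, this function has mass
one exactly when
\[ B(a)+\epsilon\ip{\eta}{\psi_2(\cdot-a)}=b . \]
As $B'(u_+)<0$, the implicit function theorem gives a root $a=a(\epsilon)$ such
that $a-u_+$ has the sign of $\epsilon$. The resulting data tend to $p_+$ in
$\cD$ as $\epsilon\to0$. They satisfy
\[ b(a-v)p_0-bp_0'=a\one_{[R,F]}-\epsilon\eta' . \]
Integrating this over $(-\infty,F]$ gives $u(0)=a$. Integrating it over $[v,F]$
then gives $W_{p_0}=\epsilon\eta$. By Proposition~\ref{var}, $\epsilon u'\ge0$.

If $\epsilon>0$ and the solution were global, $u$ would converge to a root of
$B=b$ larger than $u_+$. There is none, so $p_0\in\cB$. If $\epsilon<0$, then
$bN=u+u'\le a$, so the solution is global. Its flow converges to a root smaller
than $u_+$, and $p_0\in\cA$.

For claim 4, let $\mathcal{K}_j$ be the set of data with $t^*=\infty$ and
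$N\le j$. It is closed, by Lemma~\ref{lip} and the blow-up criterion. So
$\mathcal{K}_j\setminus\cA$ is closed. It is contained in
$\overline{\cB}\setminus\cB$, and hence has empty interior. The union over
$j=1,2,\ldots$ is meagre.
\end{prf}

\appendix

\section{Linear stability with synaptic delay.}\label{s:delay}

Replace $bN(t)$ in the drift of \eqref{nnlif} by $bN(t-d)$, with $d\ge0$. The
equilibria do not change. It is conjectured in \cite{CCR} that $p_-$ is stable
and $p_+$ is unstable for every $d$. We use linear stability and instability in
the sense of \cite[\S1]{CCR}, and the following two criteria stated there.
\begin{itemize}
\item[(a)] If $\frac{d}{dN}\bigl(1/T(bN)\bigr)>1$ at $N=N_*$, then $p_*$ is
linearly unstable for every $d$.
\item[(b)] Let $f_t$ solve the linear equation obtained by freezing the drift of
\eqref{nnlif} at $u_*-v$, with $f_0=p_*'$. Let $\hat N(\xi)$ be the Laplace
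transform of its firing rate, which is analytic near $\{\mathrm{Re}\,\xi\ge0\}$.
If $1+b\hat N(\xi)e^{-\xi d}$ has no zero with $\mathrm{Re}\,\xi\ge0$, then $p_*$
is linearly stable.
\end{itemize}

\begin{thm}\label{delay}
Let $\Delta<b<b_e$ and $d\ge0$. Then $p_+$ is linearly unstable. If $u_-\le R$,
then $p_-$ is linearly stable. For $(R,F)=(1,2)$, the condition $u_-\le R$ holds
for all $b\in(\Delta,b_e)$.\DDD
\end{thm}
\begin{rem}
These statements concern the linearized equation only. We prove nothing about
the nonlinear equation with $d>0$.
\end{rem}
\begin{prf}[Proof of Theorem~\ref{delay}]
The derivative in (a) equals $1-B'(u_*)/T(u_*)$. So Theorem~\ref{main1} gives
the first claim.

For the second, evaluate all functions $\psi_z$ at $v-u_-$, and let
$\mathrm{Re}\,\xi>0$. Test the equation for $f_t$ with $e^{-\xi t}\psi_\xi$, and
the stationary equation with $\psi_{\xi+1}$. This gives the classical response
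formula (compare \cite{BH})
\[
\hat N(\xi)[\psi_\xi]=\ip{p_-'}{\psi_\xi}=-\ip{p_-}{\psi_{\xi+1}}
=-\frac{u_-[\psi_{\xi+1}]}{b(\xi+1)} .
\]
Let $e_\xi(v)=\mathrm{E}_v\,e^{-(\xi+2)\tau}$, where $\tau$ is the hitting time
of $F$ for the diffusion with the frozen drift. By optional stopping,
$\psi_{\xi+2}$ is a nonzero multiple of $e_\xi$ on $(-\infty,F]$. Integrating
$(\xi+1)\psi_{\xi+1}=\psi_{\xi+2}'-(v-u_-)\psi_{\xi+2}$ over $[R,F]$, we obtain
\[
b\hat N(\xi)\Bigl(1-e_\xi(R)-\int_R^F(v-u_-)e_\xi(v)\,dv\Bigr)
=-u_-\int_R^Fe_\xi(v)\,dv .
\]
At $\xi=0$ the bracket on the left equals $T(u_-)/\psi_2(F-u_-)>0$. Since
$|e_\xi|\le e_0$, and $v-u_-\ge0$ on $[R,F]$, it follows that
\[ |b\hat N(\xi)|\le-\frac{u_-T'(u_-)}{T(u_-)}=1-\frac{B'(u_-)}{T(u_-)}<1 . \]
The bound extends to $\mathrm{Re}\,\xi=0$ by continuity, and (b) applies.

Finally let $(R,F)=(1,2)$. Then $g'(0)>0$, and by the convexity properties of
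$\log g$ found in \S\ref{s:flow}, $g'$ changes sign at a single point $k_0>0$.
So
\[ (\partial_u+k_0)B'(u)=\int_0^\infty k(k-k_0)e^{-ku}g'(k)\,dk<0, \]
and $e^{k_0u}B'(u)$ is decreasing. As $B'(u_-)>0$, it suffices to show that
$B'(1)<0$. Using $\psi_2=1+x\psi_1$ and the convexity of $\psi_1$,
\[
B'(1)=\int_0^1(1-x)\psi_1(x)\,dx-1\le\frac{\psi_1(0)}3+\frac{\psi_1(1)}6-1 .
\]
This is negative, since $\psi_1(0)=\sqrt{\pi/2}<1.254$ and
$\psi_1(1)=e^{1/2}\int_{-\infty}^1e^{-y^2/2}dy<3.478$.
\end{prf}

\end{document}
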